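# Hill's closure theorem from two facts about matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill proved that $G$-spectra with free $R$-homology are closed under coproducts, restriction along homomorphisms, induction, smash products and norms. We derive this from spectrum versions of two elementary facts: tensor products of monomial matrices are monomial, and ring maps preserve matrix products. The proof uses no Thom spectra of virtual bundles, no monoidal structure on modules and no relative smash products. It applies to rings that are merely homotopy associative.

## 1. The theorem

All groups are finite, and $\mathrm{Ho}(G)$ is the homotopy category of genuine $G$-spectra. A *ring* is an associative unital monoid $(R,\mu,\eta)$ in $\mathrm{Ho}(G)$. A map $f\colon R\wedge X\to R\wedge Y$ in $\mathrm{Ho}(G)$ is *$R$-linear* if
$$f\circ(\mu\wedge X)=(\mu\wedge Y)\circ(R\wedge f).\tag{1}$$

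Call a $G$-spectrum *basic* if it is equivalent to a wedge, of any size, of induced virtual representation spheres $\mathrm{Ind}_K^G S^{V-W}$, where $K\le G$ may vary. A $G$-spectrum $E$ is *$R$-free* if $R\wedge E$ is $R$-linearly isomorphic to $R\wedge P$ for some basic $P$. It is *$R$-projective* if $R\wedge E$ is an $R$-linear retract of such an $R\wedge P$.

**Theorem.** *Let $R$ be a ring in $\mathrm{Ho}(G)$, and let $H\le G$.*

1. *Any coproduct of $R$-free spectra is $R$-free.*
2. *If $E$ is $R$-free and $\alpha\colon\Gamma\to G$ is any homomorphism, then $\alpha^*E$ is $\alpha^*R$-free.*
3. *If an $H$-spectrum $E$ is $R|_H$-free, then $\mathrm{Ind}_H^GE$ is $R$-free.*
4. *If $E$ and $E'$ are $R$-free, so is $E\wedge E'$.*
5. *Let $A$ be a ring in $\mathrm{Ho}(H)$ and $\varphi\colon N_H^GA\to R$ a ring map in $\mathrm{Ho}(G)$. If $E$ is $A$-free, then $N_H^GE$ is $R$-free.*

*The same statements hold with "projective" in place of "free".*

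Hill's theorem [Hi, §1 and §3.2] is the case where $R$ is an $E_\infty$ ring and, in part 5, $A=R|_H$ and $\varphi$ is an $E_\infty$ map, such as the norm multiplication of a $G$-$E_\infty$ ring. Section 4 checks that his definitions agree with ours in that case.

### Previous work

The simplest earlier proof I know is Hill's own. It is short, but it relies on three pieces of machinery.

* **Thom spectra of virtual bundles over $G$-sets.** Each operation is matched separately with an operation on bundles. For the norm, this uses a reduction by filtered colimits, the equivariant distributive law of Hill–Hopkins–Ravenel [HHR, §A.3], and the calculation of the norm of a virtual sphere.
* **The symmetric monoidal category of $R$-modules** of Blumberg–Hill [BH]. This is used for smash products.
* **Norms of structured modules and derived base change** $R\wedge_{N_H^G(R|_H)}(-)$. These are used for norms.

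Later work develops these tools for $\infty$-categories: Thom spectra in [HHKWZ], module categories in [QZ], and distributivity in [HJS].

### What is new

The theorem needs none of these three tools. Lemma 1 replaces the first by a single argument for all five operations, which only multiplies out a *nonequivariant* smash product of wedges. The second is avoided by changing one smash factor at a time. Lemma 2 replaces the third by a one-line identity in the homotopy category. As a result, commutativity and all higher coherence drop out of the hypotheses.

I keep Hill's natural division into a statement about spheres and a statement about coefficients, and the ideas behind both lemmas are classical. The conclusion of Lemma 1 is in [Hi], following [HHR]. The proof here imitates the usual proof that tensor induction preserves monomial representations. Lemma 2 is an instance of the fact that a map of monads induces a functor of Kleisli categories; see [St]. Both lemmas are proved in full below.

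## 2. Conventions

We recall the definitions of the operations and the standard facts that make them well defined on homotopy categories. These foundations are shared with Hill's proof, and I do not claim to simplify their construction.

A $G$-spectrum is an orthogonal spectrum with a $G$-action. With the genuine stable equivalences, this is a model for $\mathrm{Ho}(G)$; see [MM, §V.1] and [HHR, Appendices A and B].

**Spheres.** For finite-dimensional real inner product spaces $V$ and $W$, let $S(V,W)=S^V\wedge S^{-W}$ be the free orthogonal spectrum on $S^V$ in level $W$. It is functorial in pairs of isometric isomorphisms. Its value at $W$ is $O(W)_+\wedge S^V$. Hence it is not a point, and a pair of isometries is determined by the map it induces. There is a natural isomorphism
$$S(V,W)\wedge S(V',W')\cong S(V\oplus V',W\oplus W'),\tag{2}$$
compatible with associativity and symmetry [MMSS, §1]. If $V$ and $W$ are representations of $K$, then $S(V,W)$ with the resulting action is $S^{V-W}$.

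**Operations.** The group acts diagonally on wedges and smash products, and $\alpha^*$ pulls back the action. Choose coset representatives $g_1,\dots,g_n$ for $G/H$, and for $g\in G$ write $gg_i=g_{\sigma(i)}h_i$ with $h_i\in H$. For an $H$-spectrum $X$,
$$
\begin{aligned}
\mathrm{Ind}_H^GX&=X^{\vee n},& g&\text{ acting by }\sigma\circ(h_1\vee\dots\vee h_n),\\
N_H^GX&=X^{\wedge n},& g&\text{ acting by }\sigma\circ(h_1\wedge\dots\wedge h_n),
\end{aligned}\tag{3}
$$
where $\sigma$ moves the $i$th copy of $X$ to position $\sigma(i)$.

**Derived operations.** We use the positive complete model structure and the following facts [HHR, §2 and Appendix B].

**(A)** Wedges and induction preserve stable equivalences. The functors $\wedge$, $\alpha^*$ and $N_H^G$ have left derived functors, computed by the formulas above on cofibrant objects. A wedge of spectra $\mathrm{Ind}_K^GS(V,W)$ with $W^K\ne0$ is cofibrant.

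**(B)** On homotopy categories, $\wedge$ is symmetric monoidal and preserves coproducts in each variable. The functors $\alpha^*$ and $N_H^G$ are strong monoidal. The projection map $\mathrm{Ind}_H^G(Z|_H\wedge X)\to Z\wedge \mathrm{Ind}_H^GX$, adjoint to $Z$ smashed with the inclusion $X\to(\mathrm{Ind}_H^GX)|_H$, is an isomorphism.

The operations in the Theorem are the derived ones.

## 3. The proof

### Monomial matrices

**Lemma 1.** *Coproducts, restriction along homomorphisms, induction, smash products and norms preserve basic spectra.*

*Proof.* First forget the groups. A *splitting* of an orthogonal spectrum $X$ is a point-set isomorphism
$$X\cong\bigvee_{t\in T}S(V_t,W_t).$$
Call an isomorphism between split spectra *monomial* if it carries summands bijectively to summands, each by a pair of isometries.

Wedges of split spectra are split. So are finite smash products: multiply out and apply (2). Composites and wedges of monomial maps are monomial, as are permutations of the copies of $X$ in $X^{\vee n}$. Smash products of monomial maps are monomial because (2) is natural. Permutations of the factors of $X^{\wedge n}$ are monomial because (2) is associative and symmetric.

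Now call a $G$-spectrum *monomial* if it has a splitting for which every element of $G$ acts by a monomial map. In each of the five operations, the new action is built from the old ones by the constructions just listed; for induction and norms this is (3). So all five point-set operations preserve monomial spectra.

By (A), two observations finish the proof.

*Every basic spectrum has a cofibrant monomial model.* Take a wedge of spectra $\mathrm{Ind}_K^GS(V,W)$, adding a trivial line to both $V$ and $W$ so that it is cofibrant. It is monomial because each $K$-spectrum $S(V,W)$ is.

*Every monomial $G$-spectrum is basic.* The group $G$ permutes the index set $T$. The stabilizer $G_t$ acts on $S(V_t,W_t)$ by pairs of isometries. These pairs are uniquely determined, so they make $V_t$ and $W_t$ representations of $G_t$. The summands indexed by the orbit of $t$ then form $\mathrm{Ind}_{G_t}^GS^{V_t-W_t}$. ∎

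### Applying a ring map to a matrix

Write $X\sim_RY$ if $R\wedge X$ and $R\wedge Y$ are $R$-linearly isomorphic. This is an equivalence relation, and isomorphic spectra are related.

The *matrix* of an $R$-linear map $f\colon R\wedge X\to R\wedge Y$ is
$$f_0=f\circ(\eta\wedge X)\colon X\to R\wedge Y.$$
Precomposing (1) with $R\wedge\eta\wedge X$ gives
$$f=(\mu\wedge Y)\circ(R\wedge f_0).\tag{4}$$
Conversely, for any map $f_0\colon X\to R\wedge Y$, the associative and unit laws show that (4) is an $R$-linear map with matrix $f_0$. So linear maps correspond bijectively to matrices.

**Lemma 2.** *If $\varphi\colon A\to B$ is a ring map in $\mathrm{Ho}(G)$ and $X\sim_AY$, then $X\sim_BY$.*

*Proof.* For an $A$-linear map $f\colon A\wedge X\to A\wedge Y$, let $f^\varphi$ be the $B$-linear map with matrix $(\varphi\wedge Y)f_0$. By (4) and the equation $\mu_B(\varphi\wedge\varphi)=\varphi\mu_A$,
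$$f^\varphi\circ(\varphi\wedge X)=\big(\mu_B(\varphi\wedge\varphi)\wedge Y\big)\circ(A\wedge f_0)=(\varphi\wedge Y)\circ f .$$
Hence, for an $A$-linear map $e\colon A\wedge X'\to A\wedge X$, the matrix of $f^\varphi e^\varphi$ is
$$f^\varphi(\varphi\wedge X)e_0=(\varphi\wedge Y)fe_0,$$
which is the matrix of $(fe)^\varphi$. Also $\mathrm{id}^\varphi=\mathrm{id}$, since $\varphi\eta_A=\eta_B$. Thus $f\mapsto f^\varphi$ preserves composites and identities, and therefore isomorphisms. ∎

### Proof of the Theorem

A spectrum is free exactly when it is related by $\sim$ to a basic spectrum. By Lemma 1, it suffices to show that each operation respects $\sim$.

**Parts 2 and 5.** Let $F$ be $\alpha^*$ or $N_H^G$. Being strong monoidal, $F$ carries a ring $A$ to a ring $FA$, and equation (1) for $f$ to equation (1) for $Ff$. So $X\sim_AY$ implies $FX\sim_{FA}FY$. This proves part 2, and together with Lemma 2 it proves part 5.

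**Parts 1, 3 and 4.** Let $L$ be the coproduct functor on families of $G$-spectra, or $\mathrm{Ind}_H^G$, or $(-)\wedge D$ for a fixed $G$-spectrum $D$. By (B), each has a canonical isomorphism
$$L(Z\wedge X)\cong Z\wedge LX.$$
On the left, the $G$-spectrum $Z$ is smashed with each member of the family in the first case, and is restricted to $H$ in the second. These isomorphisms are natural in $Z$ and $X$. By their construction, moving $Z\wedge Z'$ outside $L$ is the same as moving $Z$ and then $Z'$ outside.

Given an $R$-linear map $f\colon R\wedge X\to R\wedge Y$, regard $Lf$ as a map $R\wedge LX\to R\wedge LY$. The isomorphisms identify $L(\mu\wedge X)$ with $\mu\wedge LX$, and $L(R\wedge f)$ with $R\wedge Lf$. So $L$ also preserves equation (1), and $X\sim_RY$ implies $LX\sim_RLY$.

This proves parts 1 and 3. For part 4, if $E\sim_RP$ and $E'\sim_RP'$, then
$$E\wedge E'\ \sim_R\ P\wedge E'\ \cong\ E'\wedge P\ \sim_R\ P'\wedge P\ \cong\ P\wedge P'.$$

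**Projectives.** Every construction above on linear maps preserves composites and identities, and hence retracts. The same proof therefore works with $X\sim_RY$ replaced by the transitive relation "$R\wedge X$ is an $R$-linear retract of $R\wedge Y$". ∎

## 4. Recovering Hill's formulation

**The definitions agree.** For an $E_\infty$ ring $R$, Hill takes equivalences and retracts in the homotopy category $D(R)$ of structured $R$-modules. Consider the forgetful map
$$D(R)(R\wedge X,R\wedge Y)\longrightarrow\{R\text{-linear maps }R\wedge X\to R\wedge Y\text{ in }\mathrm{Ho}(G)\}.$$
Restriction along $\eta\wedge X$ identifies both sides with $[X,R\wedge Y]^G$. On the left this is the universal property of a free module, and on the right it is (4). So the forgetful map is a bijection. It respects composites and identities, so the two notions of isomorphism agree, as do the two notions of retract. Thus "free" and "projective" have the same meanings here as in [Hi].

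**His norm hypothesis implies ours.** Hill uses a $G$-$E_\infty$ structure through its norm multiplication $N_H^G(R|_H)\to R$. This is an $E_\infty$ map, and in particular a ring map in $\mathrm{Ho}(G)$. So part 5 applies with $A=R|_H$.

For a commutative orthogonal $G$-ring spectrum $R$, one can also see this ring map directly, with no cofibrancy assumption on $R$. The map $g_1\wedge\dots\wedge g_n$ followed by multiplication is an equivariant ring map $m\colon N(R|_H)\to R$, where $N$ is the point-set norm (3). Choose a trivial fibration $q\colon Q\to R|_H$ with $Q$ cofibrant, and a cofibrant replacement $u\colon S'\to S^0$. Lift $\mu(q\wedge q)$ and $\eta u$ through $q$ to maps $\mu'\colon Q\wedge Q\to Q$ and $\eta'\colon S'\to Q$. Then $\varphi=m\circ Nq$ satisfies
$$\varphi\circ N\mu'=\mu\circ(\varphi\wedge\varphi),\qquad \varphi\circ N\eta'=\eta\circ Nu.$$
So $\varphi$ is a ring map in $\mathrm{Ho}(G)$ from the derived norm $NQ$ to $R$.

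This gives all five parts of Hill's theorem, for free and for projective spectra.

**Bases.** A basis in Hill's sense is the matrix $x\colon P\to R\wedge E$ of a linear isomorphism, with $P$ basic. Reading off the matrices in our proof gives the bases
$$\bigvee_i x_i,\qquad \alpha^*x,\qquad \mathrm{Ind}_H^Gx,\qquad x\cdot x',\qquad(\varphi\wedge N_H^GE)\circ N_H^Gx$$
in parts 1–5 respectively, where $x\cdot x'$ is the external product. This recovers his description of the bases as well.

**An example beyond the $E_\infty$ case.** A Morava $K$-theory $K(m)$ with $0<m<\infty$ is a ring in our sense, although it has no $E_\infty$ structure. Its coefficients form a graded field, so a homogeneous basis of $K(m)_*E$ shows that every spectrum $E$ is $K(m)$-free. By part 5, if $R$ receives a homotopy ring map from $N_e^GK(m)$, then $N_e^GE$ is $R$-free for every spectrum $E$.
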